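\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.6cm]{geometry}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Nb}{\mathbf N}
\newcommand{\Tb}{\mathbf T}
\newcommand{\AF}{\mathfrak A}
\newcommand{\Si}{\Sigma}
\newcommand{\la}{\lambda}
\newcommand{\ve}{\varepsilon}
\newcommand{\vf}{\varphi}
\newcommand{\Xc}{\mathcal X}
\newcommand{\Ec}{\mathcal E}
\newcommand{\Dc}{\mathcal D}
\newcommand{\Vc}{\mathcal V}
\newcommand{\Nc}{\mathcal N}
\newcommand{\Rc}{\mathcal R}
\newcommand{\Wc}{\mathcal W}
\newcommand{\Gc}{\mathcal G}
\newcommand{\dF}{\mathfrak d}
\newcommand{\bF}{\mathfrak b}
\newcommand{\mF}{\mathfrak m}
\newcommand{\MF}{\mathfrak M}
\newcommand{\gb}{\mathbf g}
\newcommand{\cb}{\mathbf c}
\newcommand{\jb}[1]{\langle #1\rangle}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dist}{dist}
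\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\arccot}{arccot}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\begin{document}
\title{\textbf{Sharp remainder estimates for weighted pseudodifferential operators with singular measures on Lipschitz surfaces}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}
Let $\AF$ be a pseudodifferential operator of the critical order $-\Nb/2$ in $\R^\Nb$, and let $\mu$ be the surface measure on a compact Lipschitz surface $\Si$ of dimension $d<\Nb$. We are concerned with the eigenvalues of $\Tb=\AF^*(V\mu)\AF$, where $V$ is a real weight. G.~Rozenblum and E.~Shargorodsky \cite[Theorem 2.4]{RS} proved that, in every dimension and codimension, the counting functions of the positive and negative eigenvalues satisfy
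\begin{equation}\label{Weyl}
\la\, n_\pm(\la,\Tb)\to C_\pm,\qquad \la\to0 .
\end{equation}
The formula has since been carried over to rectifiable sets \cite{R}, to noncritical orders \cite{RT1} and to matrix operators \cite{RT2}. These results come from a passage to the limit from smooth data, and they give no rate of convergence.

Put $h=\la^{1/d}$. If $\Si$ and $V>0$ are smooth and $\AF$ is elliptic, the problem reduces to an elliptic operator on $\Si$, and H\"ormander's theorem \cite{H} bounds the error in \eqref{Weyl} by $O(h)$. For related problems, see \cite{JKM} on layer potentials on smooth surfaces and \cite{LPPS} on the Steklov problem in curvilinear polygons. Remainder estimates for \emph{differential} operators with non-smooth coefficients or indefinite weights can be found in \cite{FL,Z,BI,Mi}. We know of no remainder estimate in \eqref{Weyl} for surfaces of low regularity.

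Here we obtain such an estimate for all Lipschitz surfaces, in terms of the mean oscillation of the tangent plane at the scale $h$. For operators modelled on the Laplacian, this oscillation enters \emph{quadratically}. As a result, the error is $O(h^{2\alpha})$ on $C^{1,\alpha}$ surfaces, $\alpha<\frac12$, and H\"ormander's bound $O(h)$ holds on all Lipschitz surfaces of class $H^{3/2}$. It also holds on polyhedral and convex surfaces. A weight of class $C^{0,\beta}$, with arbitrary zeros and changes of sign, contributes $O(h^{\beta d/(d+\beta)})$. We show that none of the three exponents can be increased, whatever $d$ and $\Nb$ are.

The proof cuts $\Si$ into pieces with almost isometric coordinates and reduces the problem on each piece to a matrix on a lattice. This matrix is then deformed, by comparison with an explicitly solvable triangular model. Several ingredients are borrowed. Moment conditions on small cells come from the method of Birman and Solomyak \cite{BS}. The geometric part combines stopping times \cite{DS}, successive normal projections \cite{DT} and Lipschitz truncation \cite{AF}; the quadratic gain is akin to the one in \cite{CDS}. The rotation in Section \ref{lattice} is a device from relative index theory \cite{Bu}, and the triangular model is a discrete relative of those in \cite{GK}.

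\section{Setting and main results}
Let $\AF=a(X,D)$ be a classical pseudodifferential operator of order $-l=-\Nb/2$ whose symbol is compactly supported in $X$. Let $\Si$ be a compact Lipschitz surface without boundary, of dimension $1\le d<\Nb$; locally it is the graph of a Lipschitz vector function $\vf$. We assume throughout that the principal symbol $a_{-l}(X,\Xi)$ does not vanish for $X\in\Si$. We call $\AF$ \emph{isotropic} if $|a_{-l}(X,\Xi)|=c(X)|\Xi|^{-l}$ for $X\in\Si$.

For a bounded real Borel function $V$ on $\Si$, the operator $\Tb(V)$ in $L_2(\R^\Nb)$ is defined by the form $\int_\Si V|\AF u|^2d\mu$. Surfaces with boundary are included by letting $V$ vanish on a part of $\Si$. The proofs are unchanged if a nonnegative operator with a $C_0^\infty$ kernel is added to $\AF\AF^*$, so they also cover powers of the Dirichlet Laplacian in a domain containing $\Si$. Put
\[
\rho(X)=\frac1{d(2\pi)^{\Nb}}\int_{|\Xi|=1}|a_{-l}(X,\Xi)|^2d\Xi,\qquad C_\pm=\int_\Si V_\pm\rho\,d\mu .
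\]
This is the coefficient of \cite{RS}, see \eqref{volume}. The quantity to be estimated is
\[
\Rc_\pm(h)=|\la\, n_\pm(\la,\Tb(V))-C_\pm|,\qquad \la=h^d,\quad 0<h\le1 .
\]
For a function $F$ on $\Si$ we use two moduli of continuity,
\[
\omega(F,h)=h^{-d}\iint_{|X-Y|<h}|F(X)-F(Y)|\,d\mu\, d\mu,\qquad
\tau(F,h)=\int_\Si\operatorname*{osc}_{\Si\cap B(X,h)}F\,d\mu(X).
\]
Clearly $\omega\le C\tau$. Let $\Pi(X)$ be the orthogonal projection onto $T_X\Si$, and let
\[
\Wc(h)=h\iint_{\Si\times\Si}\frac{|\Pi(X)-\Pi(Y)|^2}{(h+|X-Y|)^{d+1}}\,d\mu\, d\mu .
\]
Both $\omega(\Pi,h)$ and $\Wc(h)$ tend to zero with $h$ on every Lipschitz surface. We write $\Omega(h)$ for $\omega(\Pi,h)$; if $\AF$ is isotropic, $\Omega(h)$ may be taken to be \emph{either} $\omega(\Pi,h)$ or $\Wc(h)$.

\begin{thm}\label{main}
Suppose that $V$ takes no values in an interval $(0,c_0)$. Then
\[
\Rc_+(h)\le C\big(h+\Omega(h)+\omega(V_+,h)+\tau(1_{\{V>0\}},h)\big).
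\]
The constant depends only on $\AF$ and its ellipticity constant on $\Si$, on $c_0$ and $\sup|V|$, and on the Lipschitz character of $\Si$.
\end{thm}

For $\Rc_-$, replace $V$ by $-V$. Evaluating the moduli gives the following.

\begin{cor}
Let $V$ be the characteristic function of $\Si$ or of a Lipschitz subdomain.
\begin{enumerate}
\item If $\nabla\vf$ has bounded variation, then $\Rc_+(h)=O(h)$.
\item If $\AF$ is isotropic and $\nabla\vf\in H^\alpha$, $0<\alpha\le\frac12$, then $\Rc_+(h)=O(h^{2\alpha})$.
\item If $\AF$ is isotropic and $\Si\in C^{1,\alpha}$, then $\Rc_+(h)=O(h^{\min(2\alpha,1)})$ for $\alpha\ne\frac12$, and $\Rc_+(h)=O(h|\log h|)$ for $\alpha=\frac12$.
\end{enumerate}
\end{cor}

The next theorem dispenses with the gap in the values of $V$.

\begin{thm}\label{zeros}
Let $\sigma,\beta,\gamma\in(0,1]$ and $\gamma+\beta/d\ne1$. If $\Omega(h)=O(h^\sigma)$ and $\tau(|V|^\gamma\operatorname{sign}V,h)=O(h^\beta)$, then
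\[
\Rc_\pm(h)=O(h^\theta),\qquad \theta=\min\Big\{\sigma,\ \beta,\ \frac{\beta}{\gamma+\beta/d}\Big\}.
\]
\end{thm}

Taking $\gamma=1$, we get for isotropic $\AF$, any $\Si\in C^{1,\alpha}$ and any real $V\in C^{0,\beta}$,
\begin{equation}\label{Holder}
n_\pm(\la,\Tb(V))=C_\pm\la^{-1}+O(\la^{-1+\theta/d}),\qquad\theta=\min\Big\{2\alpha,\frac{\beta d}{d+\beta}\Big\},
\end{equation}
in the whole range $0<\alpha,\beta\le1$. Small $\gamma$ is useful for nondegenerate zeros. Suppose that $V$ is Lipschitz and $|V|\ge c\dist(\cdot,\Gamma)$, where $\Gamma\subset\Si$ is a Lipschitz hypersurface. Then the hypothesis holds with $\beta=1$ and any $\gamma>0$, so $\theta=\sigma$ if $d\ge2$.

\begin{thm}\label{sharp}
Let $\AF$ be $(1-\Delta)^{-\Nb/4}$ multiplied on the left by a cut-off function equal to $1$ on a large ball. Let $1\le d<\Nb$, and let $\epsilon(h)>0$ tend to zero with $h$.
\begin{enumerate}
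\item For a $d$-dimensional sphere and $V=1$, $\Rc_+(h)\ne o(h)$.
\item For $0<\alpha<\frac12$ there is a $C^{1,\alpha}$ surface such that $\Rc_+(h)\ne O(\epsilon(h)h^{2\alpha})$, with $V$ the characteristic function of a coordinate cube.
\item For $0<\beta\le1$ there is $V\in C^{0,\beta}$ on a smooth surface such that $\Rc_+(h)\ne O(\epsilon(h)h^{\beta d/(d+\beta)})$.
\end{enumerate}
\end{thm}

We do not know whether the logarithm for $C^{1,1/2}$ surfaces can be removed. We give no rate for non-elliptic $\AF$ or unbounded $V$, both of which are allowed in \eqref{Weyl}.

\section{Preliminary reductions}
We write $\jb x=1+|x|$, $A[f]=(Af,f)$ and $ff^*=(\cdot,f)f$. By $\ind A$ we mean the dimension of the negative spectral subspace of $A$. The exponent $\nu$ may always be taken arbitrarily large, and $\ell$ runs over integer powers of $2$. It suffices to consider small $h$.

\medskip\noindent\textbf{Observation 1:} Comparison. For a bounded operator $K=TT^*$ in $L_2(\mu)$, let $n(V;K)=\ind(1-T^*VT)$. If $K\le K'=T'T'^*$, then $T=T'E$ with a contraction $E$. Hence $n(V;K)$ is independent of the factorization and is monotone in $K$, as well as in $V$. Adding to $K$ a nonnegative operator of rank $r$ increases it by at most $r$.

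Let $\ve\ge0$ be a bounded function with $\ve|V|\le\frac12$. \emph{If $K\le K'+\ve$ on a subspace of codimension $r$, then}
\begin{equation}\label{compare}
n(V;K)\le n\big(V/(1-\ve V);K'\big)+r .
\end{equation}
Indeed, $(K-K'-\ve)_+$ has rank at most $r$. Factorize $K'+\ve$ by means of $(T',\ve^{1/2})$ and note that $\max_g(V|u+\ve^{1/2}g|^2-|g|^2)=V|u|^2/(1-\ve V)$.

\medskip\noindent\textbf{Observation 2:} Dilation and splitting of frequencies. Let $\Gc$ be the kernel of $\AF\AF^*$. We transfer $V$ and $\rho$ to $\Si_h=h^{-1}\Si$, whose surface measure is again called $\mu$. Then $n_+(\la,\Tb(V))=n(V;K)$, where $K$ is the operator in $L_2(\Si_h)$ with kernel $\Gc(hX,hY)$. A dyadic partition of unity in frequency, inserted between $\AF$ and $\AF^*$, gives $K=\sum_{\ell\le C/h}G_\ell$, with kernels satisfying
\begin{equation}\label{dyadic}
|\partial_X^{\alpha}\partial_Y^{\alpha'}G_\ell(X,Y)|\le C\ell^{-|\alpha|-|\alpha'|}\jb{(X-Y)/\ell}^{-\nu},\qquad X,Y\in\R^\Nb .
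\end{equation}
Let $\kappa>0$ be small; it will be fixed in Section \ref{piece}. Take a smooth radial function $0\le\zeta\le1$ with $\zeta=0$ for $|\Xi|\le\kappa$ and $\zeta=1$ for $|\Xi|\ge2\kappa$. Define $K_0\ge0$ like $K$, starting from $\AF\zeta(hD)\AF^*$. It has a decomposition \eqref{dyadic} with $\ell\le C$ only. By the composition formula, its kernel is $k(hX,X-Y)+O(h\jb{X-Y}^{-\nu})$, where
\begin{gather}
k(P,Z)=(2\pi)^{-\Nb}\int e^{iZ\Xi}|a_{-l}(P,\Xi)|^2\zeta(\Xi)\,d\Xi,\notag\\
|k|+|\nabla_Pk|\le C(1+\log_+|Z|^{-1})\jb Z^{-\nu},\qquad|\nabla_Zk|\le C|Z|^{-1}\jb Z^{-\nu}.\label{kernel}
\end{gather}
Let $\hat u\in C_0^\infty(|\Xi|<4\kappa)$ be real, even and equal to $1$ for $|\Xi|\le3\kappa$. Put $u_{\ell,Y}(X)=u((X-Y)/\ell)$. Since $1-\zeta$ and $1-\hat u$ have disjoint supports, the form of $\AF(1-\zeta(hD))\AF^*$ is at most $C\|\hat u(hD)f\|^2_{H^{-l}}+Ch^\nu\|f\|^2_{H^{-\Nb}}$. Also $\hat u(h\Xi)^2\jb\Xi^{-\Nb}\le C\sum_{1\le\ell\le1/h}(\ell h)^\Nb\hat u(\ell h\Xi)^2$. Therefore
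\begin{equation}\label{sandwich}
K_0\le K\le K_0+Ch+C\sum_{1\le\ell\le1/h}G'_\ell,\qquad G'_\ell=\ell^{-\Nb}\int_{\R^\Nb}u_{\ell,Y}u_{\ell,Y}^*\,dY .
\end{equation}
The kernels $G'_\ell$ satisfy \eqref{dyadic} as well.

\medskip\noindent\textbf{Observation 3:} Cutting. Divide $\Si_h$ into finitely many Borel \emph{pieces}, and let $K^{\rm diag}$ be the block diagonal part of $K$. Let $\dF(X)$ be the distance from $X$ to the other pieces, truncated at $1/h$. Choose finitely many disjoint \emph{cells}, each inside one piece. Let $s(X)$ be an upper bound for the diameter of the cell containing $X$, with $s=\infty$ outside the cells. If $f$ is orthogonal on each cell to the polynomials in $X$ of degree less than $m$, then
\begin{equation}\label{cut}
|(K-K^{\rm diag})[f]|\le C\int\sum_\ell\ell^d\min(1,s/\ell)^{2m}\jb{\dF/\ell}^{-2m}|f|^2d\mu .
\end{equation}
Indeed, after subtracting Taylor polynomials on the cells with $s\le\ell$, the kernel $G_\ell$ is bounded by
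\[
C\min(1,s(X)/\ell)^m\min(1,s(Y)/\ell)^m\jb{(X-Y)/\ell}^{-2m-d-1}.
\]
For points of different pieces $|X-Y|\ge\dF(X),\dF(Y)$, and the Schur test gives \eqref{cut}. The same holds for $K_0$, with $\ell\le C$. Without the factor containing $\dF$, the $\ell$-th term also bounds $G'_\ell[f]$. For $2m>d$ the sum in \eqref{cut} is at most $Cs^d\jb{\dF/s}^{d-2m}$.

\section{Geometric constructions}
Let $V$ be as in Theorem \ref{main}, and put
\[
\Ec=h^{-d}\big(h+\Omega(h)+\omega(V_+,h)+\tau(1_{\{V>0\}},h)\big)\ge1 .
\]

\begin{prop}\label{geometry}
The set $\{V>0\}\subset\Si_h$ is a finite disjoint union of pieces $\Si_i=\Xc_i(S_i)$, with $S_i\subset\R^d$ and $\Xc_i$ uniformly bi-Lipschitz on $S_i$. There are numbers $L_i,b_i\ge1$ such that the following holds.

{\rm(a)} The diameter of $\Si_i$ is at most $CL_i$. A ball of radius $r$ meets at most $C$ pieces with $L_i\ge r$. The boundaries of $\Si_i$ in $\Si_h$ and of $S_i$ in $\R^d$ can be covered by $b_i$ unit balls.

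{\rm(b)} Omitting the index $i$, let $v\,dx$ be the pull-back of $V\mu$ to $S$. There are uniformly bounded $\Nb\times d$ matrix functions $M_0,M$, with $M^TM\ge c$, and a function $\delta:S\to[0,\infty]$ such that, for $x,y\in S$,
\begin{equation}\label{pointwise}
|v(x)-v(y)|+|M(x)-M(y)|+|\Xc(y)-\Xc(x)-M_0(x)(y-x)|^2\le(\delta(x)+\delta(y))\jb{x-y}^{C}.
\end{equation}

{\rm(c)} We have $\sum\Dc_i\le C\Ec$, where, with $P=h\Xc(x)$,
\[
\Dc_i=L_i^{d-1}+b_i+\int_{S}(h+\delta)\,dx+\iint_{S\times S}\big|k(P,\Xc(x)-\Xc(y))-k(P,M(x)(x-y))\big|\,dx\,dy .
\]
Only the constant in {\rm(c)} depends on $\kappa$.
\end{prop}

\begin{proof}
\emph{Step 1: charts, and the case $\Omega=\omega(\Pi,\cdot)$.} Cover $\Si$ by finitely many graphs over cubes whose triples still lie in coordinate neighbourhoods, and remove from each graph the preceding ones. After dilation, the boundaries so created and the boundary of $\{V>0\}$ are covered by $C\Ec$ unit balls.

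We work in one chart $\Phi(x)=(x,\vf(x))$. Before dilating, extend $\vf$ and $V_+$ to $\R^d$ by a cut-off equal to $1$ on the doubled cube; this adds $O(h)$ to the moduli. Increments of $\nabla\vf$ and of $\Pi$ are comparable. Let $\vf_t$ be the mollification of $\vf$ at scale $t$ by an even kernel supported in the unit ball, and put
\[
\Phi_t=(x,\vf_t),\qquad f=\vf-\vf_1,\qquad\mathfrak s(x)=\sup_z\jb z^{-d-1}|\nabla^2\vf_1(x+z)| .
\]
Write $J_q(F)=\iint_{|x-y|<c}|F(x)-F(y)|^q$, $q=1,2$. The triangle inequality gives $\|F(\cdot+z)-F\|_q^q\le C\jb z^qJ_q(F)$. Since mollification preserves affine functions, it follows that
\[
\|f\|_q^q+\|\nabla f\|_q^q+\|\mathfrak s\|_q^q\le CJ_q(\nabla\vf).
\]
Moreover, $\delta_F(x)=\int|F(x+z)-F(x)|\jb z^{-d-2}dz$ satisfies $\int\delta_F\le CJ_1(F)$ and $|F(x)-F(y)|\le C(\delta_F(x)+\delta_F(y))\jb{x-y}^{d+2}$.

If $\Omega=\omega(\Pi,\cdot)$, take one piece in each chart, with
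\[
L=1/h,\quad\Xc=\Phi,\quad M=\Phi',\quad M_0=\Phi_1',\quad\delta=C(\delta_{V_+}+\delta_{\nabla\vf}+|f|+\mathfrak s).
\]
Then (a) and (b) hold. By \eqref{kernel}, the last integrand in $\Dc_i$ is at most $C\jb z^{-\nu}\int_0^1|\nabla\vf(x+tz)-\nabla\vf(x)|dt$, where $z=y-x$. This proves (c).

From now on $\Omega=\Wc$ and $k(P,\cdot)$ is radial.

\emph{Step 2: stopping times.} Consider dyadic cubes $q$ of side $\ell(q)\ge1$ contained in a bounded number of maximal cubes, of side $\asymp1/h$, which cover the chart. With $C_1$ large in terms of the Lipschitz constant, put
\[
\Theta(q)^2=\ell(q)^{-2d}\iint_{C_1q\times C_1q}|\nabla\vf(x)-\nabla\vf(y)|^2 .
\]
Define $\Theta_t(x)$ in the same way, with the ball $B(x,t)$ and the factor $t^{-2d}$. These numbers are bounded, and $\sum_q\Theta(q)^2\ell(q)^{d-1}\le C\Ec$ by the definition of $\Wc$.

For $\theta\in(0,1)$, call $q$ a \emph{top} if it is maximal, or if the integer part of $\theta+\sum_{q'\supseteq q}\Theta(q')^2$ is larger than that for the parent of $q$. A non-maximal cube is a top for a set of $\theta$ of measure at most $\Theta(q)^2$. So we can fix $\theta$ with $\sum_{\rm tops}\ell(Q)^{d-1}\le C\Ec$.

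For a top $Q$ of side $L$, let $E_Q$ be $Q$ without the smaller tops. For $x\in E_Q$ we have $\sum_{x\in q\subseteq Q}\Theta(q)^2\le C$. We put
\[
\delta_1(x)=L^{-1}+\sum_{x\in q\subseteq Q}\Theta(q)^2/\ell(q);\qquad\text{then}\quad\sum_Q\int_{E_Q}\delta_1\le C\Ec .
\]
The pieces are the parts of $\{V>0\}$ in our chart which lie over the sets $E_Q$. A dyadic cube $q$ meets at most one $E_Q$ with $\ell(Q)\ge\ell(q)$. This gives the assertions of (a) concerning $\Si_i$, with $\sum b_i\le C\Ec$.

\emph{Step 3: scales between $1$ and $L$.} Fix a top $Q$. Let $g_t=\Phi_t'^T\Phi_t'$, and let $\Pi_t$ be the projection onto the range of $\Phi'_t$. We have
\[
|\partial_t\vf_t|+t|\nabla\partial_t\vf_t|+t|\nabla^2\vf_t|+t^2|\nabla^3\vf_t|\le C\Theta_t .
\]
The field $\mathbf v_t=-g_t^{-1}\Phi_t'^T\partial_t\Phi_t$ thus satisfies $|\mathbf v_t|+t|\nabla\mathbf v_t|\le C$. Let $\Psi_t$, $1\le t\le L$, be its flow, with $\Psi_L=\mathrm{id}$. The map $\Phi_t\circ\Psi_t$ moves with the normal velocity $\mathbf n_t=(1-\Pi_t)\partial_t\Phi_t$. Hence its metric $\gb_t=\Psi_t^*g_t$ obeys
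\[
\partial_t\gb_t=\Psi_t^*\sigma_t,\qquad\sigma_t=-2\,\mathbf n_t\cdot\nabla^2\Phi_t,\qquad t|\sigma_t|+t^2|\nabla\sigma_t|\le C\Theta_t^2 .
\]
The same bound holds for the covariant derivative of $\sigma_t$, as $|\nabla g_t|\le C/t$. The coordinate and covariant derivatives of $\Psi_t^*\sigma_t$ differ by its products with the Christoffel symbols of $\gb_t$. So, along a trajectory $\Psi_t(z)$ and with norms measured in $\gb_t$,
\[
|\partial_t\gb_t|\le C\Theta_t^2t^{-1},\qquad|\partial_t\nabla\gb_t|\le C\Theta_t^2\big(t^{-2}+t^{-1}|\nabla\gb_t|\big).
\]
With $I=\int_{t_0}^L\Theta_t(\Psi_t(z))^2dt/t$, Gronwall's inequality gives
\[
|\Psi'_{t_0}(z)^{\pm1}|\le Ce^{CI},\qquad|\nabla\gb_{t_0}(z)|\le Ce^{CI}\Big(L^{-1}+\int_{t_0}^L\Theta_t(\Psi_t(z))^2\,\frac{dt}{t^2}\Big).
\]

Let $x\in E_Q$. If $|\Psi_{t_0}(z)-x|\le Ct_0$, then $|\Psi_t(z)-x|\le Ct$ for $t\ge t_0$. Hence $\Theta_t(\Psi_t(z))\le C\Theta(q)$ for the cube $q\ni x$ with $\ell(q)\le t<2\ell(q)$, and $I\le C$. For arbitrary $z$, put $r=\jb{\Psi_1(z)-x}$. The preceding remark applies for $t\ge r$, while for $t\le r$ we have $\Theta_t^2\le C\min(1,r^{2d+1}\delta_1(x))$. Consequently,
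\begin{equation}\label{flow}
|\Psi_1'(z)^{\pm1}|\le Cr^C,\qquad|\nabla\gb_1(z)|\le Cr^C\delta_1(x).
\end{equation}
We also claim that
\begin{equation}\label{bilip}
|\Psi_1^{-1}(x')-\Psi_1^{-1}(y')|\asymp|x'-y'|\qquad\text{if }\dist(x',E_Q)\le1,\quad y'\in\R^d .
\end{equation}
Let now $r=|x'-y'|$ and $t_0=\min(L,\max(1,r))$, and follow both points from $t=1$. While $t\le cr$, each moves by at most $r/4$. Over the rest of $[1,t_0]$ we have $\int\sup|\nabla\mathbf v_t|\,dt\le C$. So their distance at the time $t_0$ is $\asymp r$. If $t_0<L$, they then lie in $B(x,Ct_0)$. On the tripled ball the flow from $t_0$ to $L$, which is a diffeomorphism of $\R^d$, has bounded differential and bounded inverse differential. This proves \eqref{bilip}.

\emph{Step 4: scales below $1$.} Let $\bF$ be the sum of $\mathfrak s$ and the Hardy--Littlewood maximal function of $|f|+|\nabla f|$. Then
\[
\bF\le C,\qquad\int\bF^2\le C\Ec,\qquad|f(x)-f(y)|\le C(\bF(x)+\bF(y))|x-y| .
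\]
Extend $f$ from the set $\{\bF\le\epsilon\}$ to a function $\tilde f$ whose supremum and Lipschitz constant are at most $C\epsilon$. Put $w=g_1^{-1}\Phi_1'^T(0,\tilde f)$ and $F_0(x)=x+w(x)$. Fix $\epsilon$ so small that $|w|+|\nabla w|\le\frac12$. With $\Gamma=(\bF(x)+\bF(y))\jb{x-y}^{d+1}$, we claim that
\begin{equation}\label{subunit}
|\Phi-\Phi_1\circ F_0|\le C\bF,\qquad\frac{|\Phi(x)-\Phi(y)|}{|\Phi_1(F_0x)-\Phi_1(F_0y)|}=1+O(\Gamma^2).
\end{equation}
This is trivial unless $\bF(x),\bF(y)\le\epsilon$. At such points $\Phi-\Phi_1\circ F_0=\mathbf n-\mathbf r$, where
\[
\mathbf n=(1-\Pi_1)(0,f),\qquad\mathbf r=\int_0^1\big(\Phi_1'(x+tw)-\Phi_1'(x)\big)w\,dt .
\]
Denote increments between $x$ and $y$ by $\Delta$. Near the segment $[x,y]$ we have $|\nabla^2\vf_1|\le C\Gamma$. Therefore
\begin{gather*}
|\Delta\mathbf n|+|\Delta w|+|\Delta(\Phi_1\circ F_0)-\Phi_1'(x)\Delta F_0|\le C\Gamma|x-y|,\qquad|\Delta\mathbf r|\le C\Gamma^2|x-y|,\\
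|\Phi_1'(x)^T\Delta\mathbf n|=|(\Delta\Phi_1')^T\mathbf n(y)|\le C\Gamma^2|x-y| .
\end{gather*}
Expanding $|\Delta\Phi|^2$ gives \eqref{subunit}. Letting $y\to x$ at a point of differentiability and of approximate continuity of $\bF$, we see that the Jacobians of $\Phi$ and $\Phi_1\circ F_0$ have ratio $1+O(\bF^2)$ almost everywhere.

\emph{Step 5: the coordinates.} Put $F=\Psi_1^{-1}\circ F_0$, $\Xc=\Phi\circ F^{-1}$ and $\mathcal Z=\Phi_1\circ\Psi_1$. Let $S$ be the preimage of the piece under $\Xc$. By \eqref{bilip}, the homeomorphism $F$ is bi-Lipschitz on $\overline{E_Q}$, which completes (a). Take $M_0=\mathcal Z'$, and let $M$ be $\gb_1^{1/2}$ completed by zero rows. Put $\delta\circ F=C(\delta_1+\bF^2+\delta_{V_+})$, with $\delta=\infty$ on the exceptional null set.

Let $z,z'\in S$. By \eqref{flow}, \eqref{bilip} and the Gauss formula for $\nabla^2\mathcal Z$,
\[
|\nabla\gb_1|+|\nabla^2\mathcal Z|^2\le C\delta(z)\jb{z-z'}^C\quad\text{on the segment }[z,z'] .
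\]
Together with Step 4, this gives \eqref{pointwise}. Now apply the identity $|\int_0^1e|^2=\int_0^1|e|^2-\frac12\iint|e(t)-e(t')|^2$ to $e(t)=\frac{d}{dt}\mathcal Z(z+t(z'-z))$, and use \eqref{subunit}. We obtain
\[
\frac{|\Xc(z)-\Xc(z')|}{|M(z)(z-z')|}=1+O\big((\delta(z)+\delta(z'))\jb{z-z'}^C\big).
\]
The ratio is also bounded above and below. Since $k$ is radial, \eqref{kernel} bounds the double integral in $\Dc_i$ by $C\int_S\delta$, and (c) follows.
\end{proof}

\section{Estimates}
\subsection{Matrices on a lattice}\label{lattice}
Let $\mathcal P$ be a compact set in a Euclidean space. A \emph{symbol} is a function $a(p,\xi)$, smooth for $p$ near $\mathcal P$ and $\xi\in\R^d/2\pi\Z^d$. It is \emph{regular} if it is real and $|a|+|\nabla_\xi a|>0$. A regular symbol is \emph{star-shaped} if $\{a(p,\cdot)\le0\}=\{|\xi|\le r(p,\xi/|\xi|)\}$ with a smooth function $0<r<1$. Any two star-shaped symbols are homotopic through regular ones: one deforms $r$ linearly, and symbols with the same $r$ have a smooth positive quotient.

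Let $S\subset\Z^d$ have diameter at most $L$, $L\ge1$, and let $p:S\to\mathcal P$. Add to $\mathcal P$ an isolated point $*$, and put $p=*$ outside $S$. Star-shaped symbols are extended by $a(*,\xi)=1$. Let $\Op(a)$ be the matrix whose $n$-th row is that of the Fourier multiplier $a(p(n),D)$. Put
\[
\Nc(a)=(2\pi)^{-d}\sum_n|\{\xi:a(p(n),\xi)<0\}|,\qquad\Vc=L^{d-1}+\sum_{|n-n'|=1}|p(n)-p(n')| .
\]
For a vector $z$ and an operator $W\ge0$, define
\[
[z]=\inf_{t\ge1,\,y}\sum_n\Big(t+\frac{|n-y|^2}t\Big)|z_n|^2,\qquad[W]=\inf\Big\{\int[z_\omega]\,d\omega:\ W\le\int z_\omega z_\omega^*\,d\omega\Big\}.
\]
The functional $[W]$ is subadditive, $\Tr W\le[W]$, and $[EWE^*]\le C[W]$ if $|E_{nn'}|\le C\jb{n-n'}^{-\nu}$. Write $|Z|_1=\sum|Z_{nn'}|$. For Hermitian $Z$ we have $\pm Z\le W:=\diag(\sum_{n'}|Z_{nn'}|)$, and $[W]\le|Z|_1$.

\begin{prop}\label{lat}
Let $a$ be star-shaped, and let $H$ be a bounded Hermitian operator in $\ell^2(\Z^d)$ with $\pm(H-\re\Op(a))\le W$. Then
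\[
|\ind H-\Nc(a)|\le C(a)\,(\Vc+[W]).
\]
\end{prop}

\begin{proof}
In Steps 1--3 we work on a discrete torus $(\Z/L'\Z)^d\supset S$, $3L\le L'\le4L$, with the same definitions. We write $A=\re\Op(a)$, and similarly for other letters. Since $\sum_n|p(n+z)-p(n)|\le C|z|\Vc$, we have, for all symbols,
\begin{equation}\label{calculus}
|\Op(a)\Op(a')-\Op(aa')|_1+|\Op(a)^*-\Op(\bar a)|_1\le C\Vc .
\end{equation}

\emph{Step 1: the model.} A \emph{model} is a function $\mF=\pm\big(\cot\frac{\xi_1-\theta}2+q(p,\xi')\big)$. Here $\xi_1$ is any one of the coordinates, $\xi'$ denotes the others, $q$ is a real symbol and $\theta\notin2\pi\mathbb Q$. We prove that
\begin{equation}\label{model}
|\ind(\MF\pm W)-\Nc(\mF)|\le C(\Vc+[W]).
\end{equation}
The cotangent is the symbol of $\mathcal C=i(1+U)(1-U)^{-1}$, where $U=e^{-i(D_1-\theta)}$ is a multiple of the cyclic shift. Removing one block from $U$ gives a nilpotent shift $U_0$. The matrix $\mathcal C_0=i(1+U_0)(1-U_0)^{-1}$ is block triangular with $i$ on the diagonal. Both $\mathcal C-\mathcal C_0$ and
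\[
\im\mathcal C_0=(1-U_0^*)^{-1}(1-U_0^*U_0)(1-U_0)^{-1}\ge0
\]
have rank $O(L^{d-1})$.

Let $Q$ be any Hermitian matrix commuting with the coordinate $n_1$. The eigenvalues of $\mathcal C_0+Q$ are those of $Q+i$, so the sum of their arguments is $\Tr\arccot Q$, where $\arccot$ takes values in $(0,\pi)$. In particular, $\mathcal C+Q$ and $\re\mathcal C_0+Q$ have kernels of dimension $O(L^{d-1})$. If $\im B>0$ and $t\ge0$, then $\det(B+itff^*)/\det B=1+it(B^{-1}f,f)$ has positive real part. Hence adding $iff^*$ to $B$ changes the sum of the arguments by less than $\pi/2$. Start from $\re\mathcal C_0+Q+i0$ and add $i\im\mathcal C_0$ one rank at a time. This gives
\begin{equation}\label{exact}
\ind(\mathcal C+Q)=\pi^{-1}\Tr\arccot Q+O(L^{d-1}),
\end{equation}
uniformly in $Q$.

Split a vector $z$ into its parts $z^j$ on the layers $n_1=j$, and put $w_j=t+|j-y_1|^2/t$. Then $\sum w_j^{-1}\le C$, so $zz^*\le C\sum w_jz^jz^{j*}$. Thus $W\le\widetilde W$, where $\widetilde W$ commutes with $n_1$ and $\Tr\widetilde W\le C[W]$. Use \eqref{exact} with $Q=\re\Op(q)\pm\widetilde W$. Dropping $\widetilde W$ changes the trace by at most $\Tr\widetilde W$. By \eqref{calculus}, $(\re\Op(q)-\varsigma)^{-1}-\Op((q-\varsigma)^{-1})$ has trace norm $O(\Vc)$ on a fixed contour around the spectrum in the strip $|\im\varsigma|<1$. Cauchy's formula therefore gives
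\[
\Tr\arccot\re\Op(q)=\Tr\Op(\arccot q)+O(\Vc).
\]
Finally, $\pi^{-1}\arccot q$ is the proportion of those $\xi_1$ for which $\cot\frac{\xi_1-\theta}2+q<0$, and replacing the sums over $\xi'$ by integrals costs $O(L^{d-1})$. This proves \eqref{model} for models with the plus sign. The other sign follows, as the kernels have dimension $O(L^{d-1})$.

\emph{Step 2: constant symbols.} If a regular symbol $a$ is the same at all points of the torus, then
\begin{equation}\label{stable}
\ind(A-W)-\ind(A+W)\le C(\Vc+[W]).
\end{equation}
Indeed, by the implicit function theorem, $a$ is locally a positive multiple of a model or of $\pm1$. So $1/a=\sum_{j=1}^Je_j^2/\mF_j$, with smooth real $e_j$ and with $\mF_j$ models or $\pm1$. After an arbitrarily small shift in $\xi$, all these multipliers are invertible. For an invertible $A$, the difference $\ind(A-W)-\ind A$ is the number of eigenvalues of $W^{1/2}A^{-1}W^{1/2}$ above $1$. By the Ky Fan inequality it is at most
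\[
\sum_j\big(\ind(\MF_j-Je_j(D)We_j(D))-\ind\MF_j\big),
\]
and \eqref{model} applies. The same argument for $-a$ and $2W$ bounds $\ind A-\ind(A+W)$.

\emph{Step 3: deformation.} Write $a_1\succ a_0$ if for every $W$ there is $W'$ with $[W']\le C(\Vc+[W])$ such that
\[
\ind(A_1+W)-\Nc(a_1)\ge\ind(A_0+W')-\Nc(a_0)-C(\Vc+[W]).
\]
This relation is transitive. We show that it holds for any two symbols which are homotopic through regular ones.

For a regular $a$, cover the $(p,\xi)$-space by finitely many small boxes $\mathcal U$ of two kinds. On the closure of a box of the first kind, $a\ne0$. On the closure of a box of the second kind, some derivative, say $\partial_{\xi_1}a$, does not vanish, and $a$ has opposite signs on the two $\xi_1$-faces. These properties persist under $C^1$-small perturbations. Using a partition of unity and the connectedness of the homotopy interval, we may assume that $a_0$ and $a_1$ both have them on a box $\mathcal U$ and coincide outside a compact box $\mathcal K\subset\mathcal U$.

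For a box of the first kind, $a_0=e^2a_1$ with $e>0$. It suffices to use \eqref{calculus} and the inequality $\ind E^*BE\le\ind B$ with $E=\Op(e)$.

For a box of the second kind, shrink $\mathcal U$ slightly and write $a_j=e_j^2\mF_j$ on $\mathcal U$, with $e_j>0$. The models $\mF_0,\mF_1$ have the same sign and the same pole $\theta$, away from $\mathcal U$, and $q_0=q_1$ outside the projection of $\mathcal K$. If their zeros on a $\xi_1$-line differ, both zeros lie in $\mathcal K$. Hence $\mF_1/\mF_0$ is smooth and positive outside $\mathcal K$, and it equals $1$ at the pole. Let $R_\vartheta$ be the plane rotation through an angle $\vartheta\in C_0^\infty(\mathcal U)$, with $\vartheta=\pi/2$ near $\mathcal K$. Put
\[
e=\diag(1,e_0)\,R_\vartheta\,\diag(1,e_1^{-1})\ \text{ on }\mathcal U,\qquad e=\diag\big(1,\sqrt{\mF_1/\mF_0}\,\big)\ \text{ elsewhere}.
\]
This is a smooth invertible matrix symbol, and
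\[
e^*\diag(a_1,\mF_0)\,e=\diag(a_0,\mF_1).
\]
In particular, $\Nc(a_1)+\Nc(\mF_0)=\Nc(a_0)+\Nc(\mF_1)$.

Since $e=1$ at the pole, $e=1+(1-e^{-i(\xi_1-\theta)})\tilde e$ with a smooth $\tilde e$. Put $E=1+(1-U)\Op(\tilde e)$. As $\mathcal C(1-U)=i(1+U)$, the difference $E^*(A_1\oplus\MF_0)E-A_0\oplus\MF_1$ involves only operators with smooth symbols. By \eqref{calculus}, its norm $|\cdot|_1$ is $O(\Vc)$. A nonnegative $2\times2$ block matrix is at most twice its diagonal, so
\[
\ind(A_1+W)+\ind\MF_0\ge\ind(A_0+W')+\ind(\MF_1+W''),
\]
with $[W']+[W'']\le C(\Vc+[W])$. Now \eqref{model} gives $a_1\succ a_0$.

\emph{Step 4: the error depends only on $S$.} Fix a real radial $\phi\in C_0^\infty(|\xi|<1)$ such that $a^\circ=1-\phi^2$ is star-shaped. Let the subscript $S$ denote compression to $\ell^2(S)$. For star-shaped $a$ we have $|A-A_S\oplus1|_1\le C\Vc$, both on $\Z^d$ and on the torus, and the two matrices $A_S$ differ by $O(1)$ in this norm. Also
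\[
\ind(A_S+W_S)\le\ind(A_S\oplus1\pm W)\le\ind(A_S-2W_S)+2\Tr W .
\]
So we may pass freely between $\Z^d$, $S$ and the torus. The blocks of $a^\circ(D)$ joining $S$ with its complement have norm $|\cdot|_1$ at most $C\Vc$. Adding the diagonal block of the complement, we see that \eqref{stable} holds for $A^\circ_S$ as well. Now use $a\succ a^\circ$ for a lower bound and $-a\succ-a^\circ$ for an upper bound. We obtain
\begin{equation}\label{relative}
\ind H-\Nc(a)=e(S)+O(\Vc+[W]),\qquad e(S):=\ind A_S^\circ-\Nc(a^\circ).
\end{equation}

\emph{Step 5: the bound $|e(S)|\le C\Vc$.} If $d=1$, then $S$ consists of $O(\Vc)$ intervals. Up to $O(\Vc)$ in $|\cdot|_1$, the matrix $A^\circ_S$ is the direct sum of the circulants with symbol $a^\circ$ on these intervals. The index of each circulant differs from its Weyl term by $O(1)$, and \eqref{stable} for $A^\circ_S$ gives the result.

Let $d\ge2$. Put $B_j=\phi(2^jD)1_S\phi(2^jD)$, the symbols being taken on $[-\pi,\pi]^d$, and $\epsilon_j=\ind(1-B_j)-2^{-jd}\Nc(a^\circ)$. By \eqref{relative}, $\epsilon_0=e(S)+O(\Vc)$. For some $J$ with $2^J\asymp L$ we have $\Tr B_J<1$, and so $\epsilon_J=O(1)$.

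Restriction to a coset $z+2^j\Z^d$, multiplied by $2^{jd/2}$, is an isometry on sequences with spectrum in $|\xi|<2^{-j}$. So, for $i=j,j+1$, the compression $\widetilde B_i$ of $2^{jd}B_i$ to this coset has the same nonzero eigenvalues as $B_i$. Identify the coset with $\Z^d$, and let $S_j=\{n:z+2^jn\in S\}$. The quantities
\[
|\widetilde B_i-1_{S_j}\phi^2(2^{i-j}D)|_1,\qquad|\#S_j-2^{-jd}\#S|,\qquad\sum_{|n-n'|=1}|1_{S_j}(n)-1_{S_j}(n')|
\]
are all bounded by
\[
C\sum_{n,x}2^{-jd}\jb{2^{-j}x}^{-d-2}\,|1_S(z+2^jn+x)-1_S(z+2^jn)| .
\]
The mean of this expression over $z$ is at most $C2^{-j(d-1)}\Vc$. Choose $z$ accordingly and apply \eqref{relative} on $S_j$ to both matrices $1-\widetilde B_i$. The term $e(S_j)$ cancels, leaving $|\epsilon_j-\epsilon_{j+1}|\le C2^{-j(d-1)}\Vc$ for $j<J$. Summation completes the proof.
\end{proof}

\subsection{The counting function on one piece}\label{piece}
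For a piece $\Si_i$ from Proposition \ref{geometry}, compress $K_0$ to $L_2(\Si_i)$ and put there
\[
K_1=\sum_{1\le\ell\le1/h}\ell^{1/2-\Nb}\int\jb{\dist(Y,\Si_i)/\ell}^{\Nb+1}u_{\ell,Y}u_{\ell,Y}^*\,dY .
\]

\begin{prop}\label{local}
Let $\kappa$ be sufficiently small. For every fixed $\Lambda_1\ge0$ and every $V'$ with $V/2\le V'\le2V$ on $\Si_i$,
\[
\Big|n(V';K_0+\Lambda_1K_1)-\int_{\Si_i}V\rho\,d\mu\Big|\le C\Big(\Dc_i+\int_{\Si_i}|V'-V|\,d\mu\Big).
\]
\end{prop}

\begin{proof}
Adding $C|V'-V|$ to $\delta$, we may take $V'=V$. We omit the index $i$ and pull all kernels back to $L_2(S,dx)$. The number in question becomes $\ind(v^{-1}-K_0-\Lambda_1K_1)$. We use the parameter $p(x)=(v(x),h\Xc(x),M(x))$. After adding $Ch$ to $\delta$, its increments satisfy \eqref{pointwise}.

\emph{Step 1: frozen symbols.} For $p=(v,P,M)$, the Fourier transform of $k_p(z)=k(P,Mz)$ is
\[
\hat k_p(\xi)=(2\pi)^{d-\Nb}\det(M^TM)^{-1/2}\int_{M^T\Xi=\xi}|a_{-l}(P,\Xi)|^2\zeta(\Xi)\,d\Xi .
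\]
Let $C_0\ge4\sup(\|M\|+\|M_0\|)$. The function $\hat k_p$ is smooth and positive. For $|\xi|\ge C_0\kappa$ it equals the homogeneous function $r_p\ge\hat k_p$ of degree $-d$ obtained by omitting $\zeta$. For $|\xi|\le2C_0\kappa$ it is at least $c\kappa^{-d}$; we fix $\kappa$ so small that $v\hat k_p>2$ there. Then
\begin{equation}\label{volume}
\frac{|\{v\hat k_p>1\}|}{(2\pi)^d}=\frac v{d(2\pi)^d}\int_{|\xi|=1}r_p=\frac v{d(2\pi)^\Nb}\int_{1<|M^T\Xi|<e}|a_{-l}|^2d\Xi=v\rho(P).
\end{equation}
The last step uses polar coordinates in $\R^\Nb$.

\emph{Step 2: passage to a lattice.} Let $\psi(\xi)=\psi_0(\eta\xi)$, where $\psi_0$ is smooth, real and even, equals $1$ for $|\xi|\le1$ and vanishes for $|\xi|\ge2$. Cut off $k$ near $Z=0$ and $Z=\infty$, and extend the resulting Lipschitz kernel from $S\times S$. This shows that $K_0$ is within $\epsilon$ in norm of the compression of an operator $K'$ on $\R^d$ whose kernel is bounded, Lipschitz and supported in $|x-y|\le C_\epsilon$, with bounds depending on $\epsilon$. Since $\|K'-\psi(D)K'\psi(D)\|\le C_\epsilon\eta$, we can fix a small $\eta$ and a large $\Lambda$ such that
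\[
A:=v^{-1}-K_0+\Lambda1_S\psi(D)^21_S\ge c,\qquad A_p(\xi):=v^{-1}-\hat k_p+\Lambda\psi^2\ge c .
\]
Choose a translate $\mathbb L$ of $\eta\Z^d$ such that $S'=S\cap\mathbb L$ satisfies $\sum_{S'}\delta\le C\int_S\delta$. Put $\phi_n=(\Lambda\eta^d)^{1/2}\check\psi(\cdot-n)$, and define $B:\ell^2(\mathbb L)\to L_2(S)$ by $Bc=1_S\sum c_n\phi_n$. By the Poisson formula, $BB^*=\Lambda1_S\psi(D)^21_S$. Hence
\[
\ind(v^{-1}-K_0)=\ind(A-BB^*)=\ind H,\qquad H=1-B^*A^{-1}B .
\]
Consider the symbol $a=1-\Lambda\psi^2/A_p=(v^{-1}-\hat k_p)/A_p$. After rescaling $\mathbb L$ to $\Z^d$ it is star-shaped, if $\eta$ is small. For the field $p$ on $S'$, \eqref{pointwise} and \eqref{volume} give
\[
\Vc\le C\Dc,\qquad\Nc(a)=\int_Sv\rho\,dx+O(\Dc).
\]
We next prove that $|H-\re\Op(a)|_1\le C\Dc$.

Conjugation by the weight $(1+\epsilon|x-n|)^\nu$ changes $A$ by $O(\epsilon)$ in norm, so $A^{-1}$ is bounded in the corresponding weighted space. The kernel of $A-v^{-1}$ has a square integrable, rapidly decreasing majorant. The equation for $A^{-1}1_S\phi_n$ therefore gives
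\begin{equation}\label{decay}
|(A^{-1}1_S\phi_n)(x)|\le C\jb{x-n}^{-\nu}.
\end{equation}
In particular, $B^*A^{-1}:L_1\to\ell^1$ is bounded. Thus the columns of $B^*A^{-1}B$ with $n\notin S'$ have total $\ell^1$-norm at most $C\sum_{n\notin S'}\int_S|\phi_n|\le Cb$.

For $n\in S'$, the function $U_n=A_{p(n)}(D)^{-1}\phi_n$ is $O(\jb{x-n}^{-\nu})$, and $\|A1_SU_n-1_S\phi_n\|_{L_1}$ is at most
\[
C\int_{\R^d\setminus S}|U_n|+C\int_S|U_n(y)|\Big(|v(y)-v(n)|+\int_S|K_0(x,y)-k_{p(n)}(x-y)|\,dx\Big)dy .
\]
Insert $k_{p(x)}$ and use \eqref{kernel} and \eqref{pointwise}: the sum of these bounds over $n$ is $O(\Dc)$. So the columns with $n\in S'$ may be replaced by $B^*U_n$. At a further cost $O(b)$, they may be replaced by $(\int_{\R^d}\phi_{n'}U_n)_{n'}$, which are the columns of $\Op(1-a)^*$. The claim follows, and Proposition \ref{lat} settles the case $\Lambda_1=0$. By monotonicity, only the upper bound for $\Lambda_1>0$ remains.

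\emph{Step 3: low frequencies.} Let $\chi\in C_0^\infty(|\xi|<2C_0\kappa)$ be real and equal to $1$ near $\{|\xi|\le C_0\kappa\}$. Put $R=1-1_{S'}\chi(D)1_{S'}$ in $\ell^2(\mathbb L)$. For $f=u_{\ell,Y}\circ\Xc$, let $c^f$ be the sequence $(\eta^d/\Lambda)^{1/2}f(n)$ on $S'$, extended by zero.

For fixed $x\in S$, the function $g(y)=u_{\ell,Y}(\Xc(x)+M_0(x)(y-x))$ has spectrum in $|\xi|\le C_0\kappa$. By the sampling theorem,
\[
(f-Bc^f)(x)=\eta^d\sum_{n\in S'}\check\psi(x-n)\big(g(n)-f(n)\big)+\eta^d\sum_{n\notin S'}\check\psi(x-n)g(n).
\]
For $x\in S'$ the same formula, with $\chi$ in place of $\psi$, gives a constant multiple of $(Rc^f)_x$.

Choose a map $\pi:S\to S$ taking $O(b)$ values, with $|\pi(x)-x|\le C\jb{\dist(x,\partial S)}$. Replace $g(n)$ by $f(\pi(x))$ in the last sum. This sum then belongs to a space of dimension $O(b)$ which is independent of $\ell$ and $Y$. By \eqref{pointwise} and the mean value theorem, all that remains is bounded by
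\begin{equation}\label{residual}
C\ell^{-1}\jb{(\Xc(x)-Y)/\ell}^{-\nu}\varsigma(x),
\end{equation}
where
\[
\varsigma(x)=\jb{\dist(x,\partial S)}^{-d-1}+\delta(x)^{1/2}+\sum_{n\in S'}\jb{x-n}^{-d-1}\delta(n)^{1/2},\qquad\int_S\varsigma^2+\sum_{S'}\varsigma^2\le C\Dc .
\]
In the definition of $[z]$, take $t\asymp\ell$ and a point $y\in S$ for which $\Xc(y)$ is almost nearest to $Y$. The weight is then at most $C\ell\jb{(\Xc(x)-Y)/\ell}^2$. Multiply the square of \eqref{residual} by this weight and integrate with the measure defining $K_1$. The result is at most $C\varsigma^2\sum_{\ell\ge1}\ell^{-1/2}\le C\varsigma^2$.

Let $\mathcal Y\ge0$ be the integral of $3\Lambda_1c^fc^{f*}$ with the same measure. In view of \eqref{decay}, we have shown that
\[
\Lambda_1K_1\le B\mathcal YB^*+TT^*+F,\qquad R\mathcal YR\le W+F',
\]
where $F,F'$ have rank $O(b)$ and, with $E=B^*A^{-1}T$,
\[
\Tr TT^*+[EE^*]+[W]\le C\Dc .
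\]
By Schur complementation,
\begin{align*}
\ind\big(A-B(1+\mathcal Y)B^*-TT^*\big)&=\ind\begin{pmatrix}H-1+(1+\mathcal Y)^{-1}&-E\\-E^*&1-T^*A^{-1}T\end{pmatrix}\\
&\le\ind\big(H-1+(1+\mathcal Y)^{-1}-2EE^*\big)+\ind\big(\tfrac12-T^*A^{-1}T\big).
\end{align*}
The last term is at most $C\Tr TT^*$. Since $(1+\mathcal Y)^{-1}\ge2R-R(1+\mathcal Y)R$, the first is at most
\[
\ind\big(H-(1-R)^2-W-2EE^*\big)+Cb .
\]
Up to $O(\Dc)$ in $|\cdot|_1$, the matrix $H-(1-R)^2$ has the symbol $a-\chi^2$ on $S'$ and $1$ elsewhere. This symbol is star-shaped and has the same negative set as $a$, because $a<0$ on the support of $\chi$. Another application of Proposition \ref{lat} completes the proof.
\end{proof}

\section{The asymptotic formula with remainder}
\begin{proof}[Proof of Theorem \ref{main}]
We must show that $n(V;K)=\int_{\Si_h}V_+\rho\,d\mu+O(\Ec)$. Use the pieces of Proposition \ref{geometry}, together with the piece $\{V\le0\}$. A point with $\dF<c/h$ lies within $C\dF$ of the boundary of some $\Si_i$. Hence $\int\jb\dF^{-d-1}d\mu\le C\Ec$, and the set $\{\dF\le1/\epsilon\}$ can be divided into $C_\epsilon\Ec$ cells of diameter at most $\epsilon$. By \eqref{cut} for $K_0$,
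\begin{equation}\label{cut0}
\pm(K_0-K_0^{\rm diag})\le\ve_0:=C\epsilon\jb\dF^{-d-1}
\end{equation}
on a subspace of codimension $C_\epsilon\Ec$. For small $\epsilon$, \eqref{compare} gives
\[
n(V;K)\ge n(V;K_0)\ge n\big(V/(1+\ve_0V);K_0^{\rm diag}\big)-C\Ec .
\]
The lower bound now follows from Proposition \ref{local}.

For the upper bound, discard the piece $\{V\le0\}$ and use \eqref{sandwich}. It remains to decouple the operators $G'_\ell$. Require $f$ to be orthogonal on each $\Si_i$ to the polynomials of degree less than $m=2d\Nb$. These are $O(\Ec)$ conditions. For a given $\ell$, write $f=f'+f''$, where $f'$ is the part on the pieces with $L_i<\epsilon\ell^{1-1/(2\Nb)}$. By Observation 3,
\[
\sum_\ell G'_\ell[f']\le C\epsilon\sum_i\sum_{\ell\ge L_i}\ell^{d-m/\Nb}\|f\|^2_{L_2(\Si_i)}\le C\epsilon\sum_iL_i^{-d}\|f\|_{L_2(\Si_i)}^2 .
\]
By Proposition \ref{geometry}(a), a ball $B(Y,r\ell)$, $r\ge1$, meets at most $C_\epsilon r^\Nb\ell^{1/2}$ of the remaining pieces. The Cauchy inequality therefore gives
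\[
|(f'',u_{\ell,Y})|^2\le C_\epsilon\ell^{1/2}\sum_i\jb{\dist(Y,\Si_i)/\ell}^{\Nb+1}|(f,u_{\ell,Y})_{L_2(\Si_i)}|^2 .
\]
Together with \eqref{cut0}, this shows that, on a subspace of codimension $O(\Ec)$,
\[
K\le\bigoplus_i(K_0+C_\epsilon K_1)+\ve,\qquad\ve=\ve_0+C\epsilon L_i^{-d}+Ch\ \text{ on }\Si_i .
\]
For small $\epsilon$ and $h$ we have $\ve|V|\le\frac12$. Also $\int\ve\,d\mu\le C\Ec$. Now apply \eqref{compare} and Proposition \ref{local}.
\end{proof}

\section{Weights with zeros}
\begin{proof}[Proof of Theorem \ref{zeros}]
We may assume that $|V|\le1$ and $\beta<d$. Indeed, if $\beta=d=1$, H\"older's inequality allows us to multiply $\beta$ and $\gamma$ by the same number slightly less than $1$, and this does not change $\theta$. Fix $\iota>0$ with $(1-\iota)d>\beta$. We work on the undilated surface, so that now $\dF\le1$.

Let $J$ be the largest integer with $2^{-J}\ge h^{\beta/(\gamma+\beta/d)}$. For $0\le j\le J$ put $h_j=2^{j/d}h\le1$ and $t_j=2^{-j}t$, where $t\in[1,2]$. The pieces are
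\[
\Si_j^\pm=\{t_{j+1}<\pm V\le t_j\},\quad j<J,\qquad\text{and}\qquad\{|V|\le t_J\}.
\]
Let $\mu_j(r)$ be the measure of the set of $X$ for which one of the levels $\pm t_j,\pm t_{j+1}$ lies between the infimum and the supremum of $V$ on $B(X,r)$. By hypothesis, $\int_1^2\mu_j(r)\,dt\le C2^{j\gamma}r^\beta$. Put
\[
B_j=2^{j\gamma}h_j^{\beta-d}+h_j^{-d}\sum_{i\ge0}2^{-i(1-\iota)d}\mu_j(2^{i+2}h_j),
\]
and fix $t$ so that $\sum_{j<J}B_j\le C\sum_{j<J}2^{j\gamma}h_j^{\beta-d}$.

Divide the layer $\{2^i\le\jb{\dF/h_j}<2^{i+1}\}$ of $\Si_j^\pm$ into cells of diameter at most $s=\epsilon h_j2^{i(1-\iota)}$. The $s$-neighbourhood of the part of this layer where $\dF<1$ has measure at most $\mu_j(2^{i+2}h_j)$. The set where $\dF=1$ needs $O(h_j^{-\iota d})$ cells. So $C_\epsilon B_j$ cells suffice for $\Si_j^\pm$. Divide the last piece into $C_\epsilon h_J^{-d}$ cells of diameter at most $\epsilon h_J$.

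Observation 3 gives $\pm(K-K^{\rm diag})\le\ve:=C\la^{-1}s^d\jb{\dF/s}^{d-2m}$ on a subspace of codimension $O(\sum B_j+h_J^{-d})$. For large $m$ and small $\epsilon$ we have $\ve|V|\le\frac12$ everywhere, and $\ve|V|\le2^{-id}$ on the $i$-th layer. Hence $\int_{\Si_j^+}\ve|V|\,d\mu\le Ch_j^dB_j$.

By \eqref{compare}, it remains to count the eigenvalues on each piece separately, with the weights $V/(1\pm\ve V)$. The pieces $\Si_j^-$ contribute nothing. The last piece contributes $O(h_J^{-d})$, by Theorem \ref{main} for a constant weight, and its share of $C_+/\la$ has the same bound. On $\Si^+_j$ apply Theorem \ref{main}, with $h_j$ in place of $h$, to $V_j=2^j1_{\Si_j^+}V/(1\pm\ve V)$. The nonzero values of $V_j$ lie in $[\frac13,4]$, and
\[
\tau(1_{\Si^+_j},h_j)+\omega(V_j,h_j)+\int_{\Si_j^+}|V_j-2^jV|\,d\mu\le Ch_j^dB_j .
\]
Summing over $j$ and multiplying by $\la$, we get
\[
\Rc_+(h)\le C2^{-J}+C\sum_{j<J}2^{-j}\big(h_j^\theta+2^{j\gamma}h_j^\beta\big)\le Ch^\theta,
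\]
since $\theta<d$ and $\gamma+\beta/d\ne1$. The same argument applies to $-V$.
\end{proof}

\section{Sharpness}
We prove Theorem \ref{sharp}. Now $\Gc=\Gc(X-Y)$ is radial, $\hat\Gc=(1+|\Xi|^2)^{-\Nb/2}$, and $\rho$ is a constant. We do not dilate, and $n(\la,K)$ counts the singular numbers of $K$ above $\la$.

\subsection{The sphere}
On the sphere, $\Gc$ defines a positive elliptic operator of order $-d$ commuting with the orthogonal group. On the spherical harmonics of degree $j$ it has an eigenvalue $\asymp j^{-d}$, of multiplicity at least $cj^{d-1}$. So $\la n_+(\la)$ has jumps of size at least $ch$.

\subsection{Corrugated surfaces}
For a plane curve $\cb(s)$, $s\in[0,1]$, let $K_\cb$ be the operator in $L_2([0,1]^d)$ with kernel $\Gc(\Xc(x)-\Xc(y))$, where $\Xc(s,x')=(\cb(s),x',0)$. Our curves are graphs, so these cylinders are parts of closed surfaces of the same regularity. The nonzero spectrum of $K_\cb$ is that of $\Tb(V)$, with $V=1/|\cb'|$ on the cylinder and $V=0$ elsewhere; thus $C_+=\rho$. If $\cb$ traces a smooth graph with piecewise constant speed, Theorem \ref{main} gives
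\[
R(\la,K_\cb):=\Tr(K_\cb-\la)_+=\int_\la^\infty n(t,K_\cb)\,dt=\rho\log\frac1\la+\mathcal F(\cb)+O(h).
\]
We claim that
\begin{equation}\label{entropy}
\mathcal F(\cb)=\mathrm{const}-\rho\int_0^1\log|\cb'|\,ds .
\end{equation}
Define $\mathcal F$ in the same way for other parameter intervals. By Krein's trace formula, it is unchanged by a trace class perturbation with zero trace. There are two such perturbations.

The first is the removal of the off-diagonal blocks corresponding to a cut $s=s_0$. Indeed, the dyadic part of $\Gc$ at a scale $\ell\le1$ is $\ell^{-\Nb}\int u_Yu_Y^*dY$, with Schwartz bumps $u_Y$ of width $\ell$. Its off-diagonal block has trace norm at most $\ell^{-\Nb}\int\|1_{s<s_0}u_Y\|\,\|1_{s>s_0}u_Y\|\,dY\le C\ell$.

The second is the straightening of a smooth arc of constant speed. The two kernels define pseudodifferential operators with the same principal symbol. Their difference has order $-d-1$, and its kernel vanishes on the diagonal, because the ratio of the chords tends to $1$ and $|Z||\nabla\Gc(Z)|\le C$.

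So $\mathcal F$ is additive, and for unit speed it depends only on the length. Being measurable, it is proportional to the length. The identity $R(\la,tK)=tR(\la/t,K)$ now gives \eqref{entropy}.

Let $\cb$ be smooth, with $\cb'=e^{i\vartheta}$, $|\vartheta|\le1$, and let $\vartheta=0$ on an open interval $I'$ containing a closed interval $I=[s_0,s_1]$. Fix a smooth, odd, $1$-periodic function $\vartheta_0\not\equiv0$ which vanishes near the integers, $|\vartheta_0|\le1$. Let $r$ be small, with $|I|/r$ an integer, and put $\ve=r^\alpha$. Define $\cb_1$ and $\cb_0$ by replacing $\cb'$ on $I$ with
\[
\exp\big(i\ve\vartheta_0((s-s_0)/r)\big)\qquad\text{and}\qquad\int_0^1\cos(\ve\vartheta_0)\,ds,
\]
respectively. By \eqref{entropy}, $\mathcal F(\cb_0)-\mathcal F(\cb_1)\ge c\ve^2$. Here and below the constants do not depend on $r$ or on the large number $A$. The difference $\cb_1-\cb_0=(w_1,w_2)$ is supported in $I$, with $|w_1|\le C\ve^2r$ and $|w_2|\le C\ve r$.

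We compare $R(\la_0,K_{\cb_1})$ and $R(\la_0,K_{\cb_0})$ at $\la_0=(A^2r)^d$. In the blocks of $K_{\cb_1}-K_{\cb_0}$ joining $I$ with the complement of $I'$, we can replace $\Gc$ by a Schwartz function. Its Fourier representation shows that these blocks have trace norm $O(\ve r)$. In the block over $I'\times I'$, split $\Gc$ by a smooth radial cut-off at the frequency $1/(Ar)$.

The chords of the two cylinders over $I'$ have ratio $1+O(\ve^2)$. So the high-frequency part of the difference has norm $O(\ve^2(Ar)^d)$. It changes $R$ by at most $C\ve^2(Ar)^dn(\la_0/2,K_{\cb_0})\le C\ve^2A^{-d}$.

Since $\hat\Gc$ is even in $\Xi_2$, the low-frequency part is a Fourier integral of the kernels
\[
e^{i\Xi_1(w_1(s)-w_1(t))}\cos\big(\Xi_2(w_2(s)-w_2(t))\big)-1,
\]
multiplied on both sides by unimodular functions. These kernels have trace norm $O(|\Xi|\ve^2r+|\Xi|^2\ve^2r^2)$. Integration against $|\Xi|^{-\Nb}$ over $|\Xi|\le C/(Ar)$ gives $O(\ve^2/A)$.

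As $\alpha<\frac12$, we have $r=o(\ve^2)$. Choosing first $A$ large and then $r$ small, we obtain
\[
\int_0^{\la_0}\Big(n(\la,K_{\cb_1})-\frac\rho\la\Big)d\la=\mathcal F(\cb_1)-\mathcal F(\cb_0)+O(\ve^2/A+A^2r)\le-\frac c2\,r^{2\alpha}.
\]
Hence there is $\la=h^d<\la_0$, not an eigenvalue, with $|\la n(\la,K_{\cb_1})-\rho|\ge c'h^{2\alpha}$, where $c'>0$ does not depend on $r$.

Start with a segment and perform this construction successively on intervals with disjoint neighbourhoods. At the $j$-th step take $r$ so small that $c'\ge j\epsilon(h)$ at the value $\la_j$ obtained. The operator $K_\cb$ depends continuously on $\cb'\in L_\infty$, so the later steps can be made too small to change $n(\la_j)$. The limit curve has unit speed, belongs to $C^{1,\alpha}$, and proves part 2.

\subsection{Oscillating weights}
Let $\theta=\beta d/(d+\beta)$. For weights supported in a flat part of a smooth surface, $\Tb(V)$ has the same nonzero spectrum as $T(V)=c(1-\Delta)^{-d/4}V(1-\Delta)^{-d/4}$ in $L_2(\R^d)$. Suppose that a smooth $V$ has been constructed. If its remainder is not $o(h^\theta)$, we are done. Otherwise, add to it
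\[
V_r=r^\beta\chi(x)\sin(x_1/r),
\]
where $0\ne\chi\in C_0^\infty$, $\|\chi\|_{C^1}\le1$, is supported in a small ball disjoint from the support of $V$. This increases $C_+$ by at least $cr^\beta$. Put $\la=Ar^{\beta+d}$ with $A$ large, so that $h^\theta\asymp r^\beta$ for fixed $A$.

By localization, $T(V_r)$ can be estimated by the corresponding operator on a torus. Discard the $O(A^{-2}r^{-d})$ Fourier modes with $|\xi|\le A^{-2/d}/r$. For small $r$, the square of the Hilbert--Schmidt norm of the rest is at most
\[
C\sum_{|\xi|,|\xi'|>A^{-2/d}/r}|\hat V_r(\xi-\xi')|^2|\xi|^{-d}|\xi'|^{-d}\le Cr^{2\beta+d}\log A .
\]
Therefore $n(\la/2,T(V_r))\le Cr^{-d}A^{-2}\log A$.

By pseudolocality, $T(V)$ and $T(V_r)$ act in orthogonal subspaces, up to operators whose singular numbers decay faster than any power, uniformly in $r$. The Ky Fan inequality gives
\begin{align*}
\la\,n_+(\la,T(V+V_r))&\le\la\,n_+(\la-\la^2,T(V))+\la\,n(\la/2,T(V_r))+o(r^\beta)\\
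&\le C_+(V)+Cr^\beta A^{-1}\log A+o(r^\beta).
\end{align*}
For large fixed $A$ and all small $r$, the remainder for $V+V_r$ at this $\la$ is thus at least $c'h^\theta$. Iterate as in the previous subsection, starting from $V=0$. The summands have disjoint supports and uniformly bounded $C^{0,\beta}$ norms, so their sum belongs to $C^{0,\beta}$. This proves part 3. \qed

\end{document}
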